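\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}

\begin{document}
\title[Log-convex isoperimetric inequalities in cones]{Weighted isoperimetric inequalities in convex cones\\ with a log-convex radial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the measure $w(x)e^{g(|x|)}dx$ on a convex cone of $\R^N$, where $w$ is homogeneous of degree $k\ge0$ and $w^{1/k}$ is concave. We prove that the balls centered at the vertex are isoperimetric whenever $g$ is convex and nondecreasing. For smooth $g$ and cones invariant along a line, this condition is also necessary. In particular we determine all smooth radial factors for which half-balls are isoperimetric for $x_N^ke^{g(|x|)}dx$, the case $g(r)=cr^2$ being a theorem of Brock, Chiacchio and Mercaldo. The proof rests on a monotonicity formula, which gives a more general criterion for warped cones. We apply it to problems with different weights on volume and perimeter.
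\medskip

\noindent\textsl{Key words:} relative isoperimetric inequalities, convex cones, log-convex densities, warped products.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the isoperimetric problem in a convex cone, for densities which are the product of a homogeneous function and a radial one. Let $N\ge2$, let $\Omega\subset\R^N$ be an open convex cone with vertex at the origin, possibly $\R^N$ itself, and let $\omega=\Omega\cap\mathbb S^{N-1}$. Throughout, $k\geq 0$ and $w:\Omega\to(0,\infty)$ satisfy
\begin{equation}\label{w}
\begin{array}{ll}
w\text{ is constant} & \text{if }k=0,\\
w^{1/k}\text{ is concave and positively homogeneous of degree }1 & \text{if }k>0.
\end{array}
\end{equation}
The basic example is $w=x_N^k$ on $\R^N_+=\{x_N>0\}$. We put
\[
n=N+k-1\ge 1 .
\]
For a measure $d\mu=\phi\,dx$, the $\mu$-perimeter of $M\subset\Omega$ is
\[
P_\mu(M)=\int_{\partial^*M\cap\Omega}\phi\,d\mathcal H_{N-1}
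\]
if $M$ has locally finite perimeter in $\Omega\setminus\{0\}$, and $+\infty$ otherwise. A set is called isoperimetric if it has least $\mu$-perimeter among the sets of its $\mu$-measure. Sets which differ by a null set are identified.

Brock, Chiacchio and Mercaldo \cite[Theorem 1.1]{BCM} proved that the half-balls $B_R\cap\R^N_+$, centered at the origin, are isoperimetric for $x_N^ke^{c|x|^2}dx$ when $k,c\ge0$. It is natural to ask which radial factors can replace $e^{c|x|^2}$. In Section 2 we show that a smooth factor has to be log-convex and nondecreasing. In Section 3 we prove our main result, which says that nothing more is needed, in any convex cone.

\begin{theorem}\label{main}
Let $w$ satisfy \eqref{w}, let $g:[0,\infty)\to\R$ be convex and nondecreasing, and let
\[
d\mu=w(x)\,e^{g(|x|)}\,dx,\qquad x\in\Omega .
\]
If $M\subset\Omega$ is measurable and $0<\mu(M)<\infty$, then
\begin{equation}\label{iso}
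P_\mu(M)\ge P_\mu(M^\bigstar),
\end{equation}
where $M^\bigstar=B_R\cap\Omega$ and $R$ is determined by $\mu(M^\bigstar)=\mu(M)$. If in addition $N+k>2$, $g\in C^2((0,\infty))$ and $g(R)>g(0)$, then equality holds only for $M=M^\bigstar$.
\end{theorem}

Theorem \ref{main} joins three lines of earlier work. For constant $g$, inequality \eqref{iso} is due to Cabr\'e, Ros-Oton and Serra \cite{CRS}, after the special cases in \cite{LP} and \cite{MS}; its equality cases are described in \cite{CGPRS}. For $\Omega=\R^N$ it is the log-convex density conjecture, stated in \cite{RCBM} and proved by Chambers \cite{Ch}. His theorem in $\R^{N+k}$ also yields the weight $x_N^k$ when $k$ is an integer. For $g(r)=cr^2$, the result of \cite{BCM} was extended to monomial weights in an orthant in \cite{BCM2}. The arguments of \cite{BCM} use that the density is a product of functions of the single coordinates, and this forces $g$ to be quadratic \cite[Theorem 2.8]{BCM}.

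The proof does not require the cone to be flat. Let $s,g\in C^2((0,\infty))$, where $s$ is an increasing bijection of $(0,\infty)$. Consider the warped cone
\begin{equation}\label{X}
X=(0,\infty)\times\omega,\quad\text{with metric } dr^2+s(r)^2d\Theta^2\text{ and density } e^{g(r)}s(r)^kw(\Theta).
\end{equation}
We again write $\mu$ and $P_\mu$ for the weighted volume and perimeter in $X$, and $M^\bigstar=\{r<R\}$. The Euclidean case is $s(r)=r$. Set
\[
K=\frac{(s')^2-ss''-1}{s^2}.
\]

\begin{theorem}\label{warped}
Assume that $s'$ and $sg'$ are bounded near $r=0$, and that on $(0,\infty)$
\begin{equation}\label{hyp}
g'\ge0,\qquad g''\ge nK,\qquad \frac{s'}{s}\,g'\ge-K .
\end{equation}
Then \eqref{iso} holds for every measurable $M\subset X$ with $0<\mu(M)<\infty$. If $N+k>2$ and $g'(R)>0$, then equality holds only for $M=M^\bigstar$.
\end{theorem}

The second condition in \eqref{hyp} expresses the stability of the centered balls, and it is necessary if $\Omega$ is invariant along a line (Theorem \ref{nec}). The third one follows from the first when $K\ge0$. We do not claim that it is necessary, but stability alone is not sufficient on general surfaces of revolution \cite{Mo2}. Other isoperimetric criteria in warped products are given in \cite{Howe}. Bai and Xia \cite{BX} have recently classified the closed embedded hypersurfaces of constant weighted mean curvature in warped products with a radial density, under a condition which involves third derivatives of the density.

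To prove the theorems we first pass to a planar problem, by the L\'evy--Gromov inequality on $\omega$ and a symmetrization in the spirit of \cite{MHH}. We then follow a boundary curve of a minimizer from its outermost point, an idea taken from \cite{Ch}. The comparison of different arcs of the curve, on which \cite{Ch} is based, is replaced by the monotonicity formula \eqref{key}. For $s(r)=r$ and constant $g$ this formula reduces to the classical first integral of Delaunay hypersurfaces.

In Section 4 we apply Theorem \ref{warped} to two different power weights multiplied by a log-convex factor, and to cones with $K\ge0$. Special cases are the sharp results for pure powers of McGillivray \cite{McG} and of Fan, Li and Zhang \cite{FLZ}, and the hyperbolic log-convex theorem of \cite{LX} and \cite{Si}. We claim no novelty for these cases.

\section{Necessary conditions in a cone of $\R^N$}

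We begin with some notation. A concave function lies below an affine one, so $w$ is bounded on $\omega$. After multiplying $w$ by a constant, we assume that $d\sigma=w\,d\Theta$ is a probability measure on $\omega$. Let
\[
A=s^ne^g,\qquad V(R)=\int_0^RA\,dr,\qquad a=\frac{A'}{A}=g'+n\frac{s'}{s}.
\]
Then $d\mu=A\,dr\,d\sigma$, and the set $\{r<R\}$ has measure $V(R)$ and perimeter $A(R)$. We also put
\begin{equation}\label{ST}
S=g''-nK=a'+\frac n{s^2},\qquad T=n\Big(\frac{s'}{s}g'+K\Big),
\end{equation}
so that
\begin{equation}\label{S+T}
S+T=g''+n\frac{s'}{s}g'=s^{-n}(s^ng')'.
\end{equation}
Thus \eqref{hyp} says that $g'$, $S$ and $T$ are nonnegative.

The first part of the next result is the second variation argument of \cite[Theorem 2.1]{BCM}, carried out in our setting.

\begin{theorem}\label{nec}
Let $X$ be as in \eqref{X}, with $A$ integrable near $0$, and suppose that $\Omega+te_1=\Omega$ for all $t\in\R$. If $\{r<R\}$ is isoperimetric for every $R>0$, then $g''\ge nK$. If moreover $s(r)=r$ and $g$ is continuous on $[0,\infty)$, then $g$ is convex and nondecreasing.
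\end{theorem}

\begin{proof}
A positive concave function on a line is constant, so $w$ does not depend on $x_1$. Hence $\int\Theta_1\,d\sigma=0$. Integrating $\partial_1(x_1w)=w$ over $B_1\cap\Omega$ gives $\int\Theta_1^2\,d\sigma=1/(n+1)$. Since $|\nabla_\Theta\Theta_1|^2=1-\Theta_1^2$, we also have $\int|\nabla_\Theta\Theta_1|^2d\sigma=n/(n+1)$.

For small $\varepsilon$ define $\rho_\varepsilon(\Theta)$ by $V(\rho_\varepsilon)=V(R)+\varepsilon\Theta_1$. The set $\{r<\rho_\varepsilon(\Theta)\}$ has measure $V(R)$ and perimeter
\[
\int_\omega\Big(A(\rho_\varepsilon)^2+\varepsilon^2\frac{|\nabla_\Theta\Theta_1|^2}{s(\rho_\varepsilon)^2}\Big)^{1/2}d\sigma
=A(R)+\frac{\varepsilon^2}{2(n+1)A(R)}\Big(a'(R)+\frac n{s(R)^2}\Big)+o(\varepsilon^2).
\]
Therefore $S(R)\ge0$.

If $s(r)=r$, then $K=0$ and $g$ is convex. For $t\ge0$, the quotient $P_\mu^{n+1}/\mu^n$ of the set $B_\varepsilon(te_1)\cap\Omega$ tends to $(n+1)^ne^{g(t)}$ as $\varepsilon\to0$. Since small centered balls are isoperimetric, $g(t)\ge g(0)$ for all $t$. By convexity, $g$ is nondecreasing.
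\end{proof}

Together with Theorem \ref{main}, this settles the case of the half-space.

\begin{corollary}
Let $k\ge0$ and $g\in C^2((0,\infty))\cap C([0,\infty))$. All half-balls $B_R\cap\R^N_+$ are isoperimetric for $x_N^ke^{g(|x|)}dx$ if and only if $g$ is convex and nondecreasing.
\end{corollary}

\section{The isoperimetric problem}

We first bound the perimeter from below by a functional on the half-line. Its minimizers are then identified through a problem in two dimensions. Finally we return to the cone.

\subsection{Reduction to the half-line}
Define $z$ on $(0,\pi)$ and $I$ on $[0,1]$ by
\[
z(\theta)=\frac{\sin^{n-1}\theta}{\int_0^\pi\sin^{n-1}t\,dt},\qquad
I\Big(\int_0^\theta z\,dt\Big)=z(\theta),\qquad I(0)=I(1)=0 .
\]
If $n=1$, then $I=1/\pi$ on $(0,1)$, and $I$ is lower semicontinuous. If $n>1$, then $I$ is continuous, and $I(v)\ge c_0v^{1-1/n}$ on $[0,1/2]$ for some $c_0>0$.

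We use the weighted L\'evy--Gromov inequality in the following form; see \cite{Mi}, or \cite[Theorem 1.2]{CM} together with \cite{St}.

\smallskip
\noindent{\sl Let $n=N+k-1>1$, and let $Y\subset\mathbb S^{N-1}$ be compact and geodesically convex, with nonempty interior. Let $\sigma_Y$ be a probability measure on $Y$ with density proportional to $W^k$, where $W$ is smooth and positive near $Y$ and $\mathrm{Ric}-k\nabla^2_\Theta W/W\ge n-1$. Then the outer Minkowski content of any Borel set $F\subset Y$ satisfies $\sigma_Y^+(F)\ge I(\sigma_Y(F))$.}

\begin{lemma}\label{LG}
If $u:\omega\to[0,1]$ is locally Lipschitz, then
\[
\int_\omega|\nabla_\Theta u|\,d\sigma\ge\int_0^1I\big(\sigma(\{u>t\})\big)\,dt .
\]
\end{lemma}

\begin{proof}
If $n=1$, then $\omega$ is the circle or an arc of length at most $\pi$, and the claim follows from the coarea formula. Let $n>1$. The set $\omega$ is either the sphere or an increasing union of sets $Y$ as above, so we fix such a $Y\subset\omega$.

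If $k>0$, we average $w^{1/k}(Qx)$ over rotations $Q$ against a smooth approximate identity on $SO(N)$. This gives functions $W$ which are smooth, concave and homogeneous of degree one near the cone over $Y$, and which converge to $w^{1/k}$ uniformly on $Y$. Concavity and homogeneity give $\nabla_\Theta^2W\le-W$ as quadratic forms. Hence
\[
\mathrm{Ric}-k\nabla^2_\Theta W/W\ge N-2+k=n-1 .
\]
If $k=0$, we take $W=1$. The L\'evy--Gromov inequality and the coarea inequality $\int|\nabla_\Theta u|\,d\sigma_Y\ge\int_0^1\sigma_Y^+(\{u>t\})\,dt$, see \cite{BH}, prove the claim for $\sigma_Y$. We conclude by letting $W\to w^{1/k}$, and then $Y\uparrow\omega$.
\end{proof}

By a \emph{profile} we mean a measurable function $h:(0,\infty)\to[0,1]$. We set
\[
\V(h)=\int_0^\infty Ah\,dr,\qquad
\F(h)=\int_0^\infty A\sqrt{(h')^2+\frac{I(h)^2}{s^2}}\,dr+\int_0^\infty A\,d|D^{\rm sing}h| ,
\]
with $\F(h)=+\infty$ if $h\notin BV_{\rm loc}$. Since $\F(h)$ is the total variation of the vector measure $A\,(Dh,\,s^{-1}I(h)\,dr)$, we have
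\begin{equation}\label{dual}
\F(h)=\sup\Big\{\int_0^\infty\Big(\xi'h+\eta\frac{I(h)}s\Big)dr:\ \xi,\eta\in C^1_0((0,\infty)),\ \eta\ge0,\ \xi^2+\eta^2\le A^2\Big\}.
\end{equation}
In particular $\F$ is lower semicontinuous under a.e.\ convergence. In the next two lemmas $g$ only needs to be continuous.

\begin{lemma}\label{red}
For measurable $M\subset X$ let $h_M(r)=\sigma(\{\Theta:(r,\Theta)\in M\})$. Then $\V(h_M)=\mu(M)$ and $\F(h_M)\le P_\mu(M)$.
\end{lemma}

\begin{proof}
The first claim is Fubini's theorem. Let $P_\mu(M)<\infty$. The density is positive and continuous in $X$. Hence the usual approximation of $BV$ functions \cite[Theorem 3.9]{AFP} provides locally Lipschitz functions $u_j:X\to[0,1]$ with $u_j\to\chi_M$ a.e.\ and $\int|\nabla u_j|\,d\mu\to P_\mu(M)$. For $\xi,\eta$ as in \eqref{dual}, Lemma \ref{LG} gives
\begin{multline*}
\int_0^\infty\Big(\xi'\int_\omega u_j\,d\sigma+\frac\eta s\int_0^1I\big(\sigma(\{u_j(r,\cdot)>t\})\big)dt\Big)dr\\
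\le\int_0^\infty\!\!\int_\omega\Big(-\xi\,\partial_ru_j+\frac\eta s|\nabla_\Theta u_j|\Big)d\sigma\,dr\le\int_X|\nabla u_j|\,d\mu .
\end{multline*}
For a.e.\ $r$ and all $t\in(0,1)$ we have $\sigma(\{u_j(r,\cdot)>t\})\to h_M(r)$. Fatou's lemma and \eqref{dual} complete the proof.
\end{proof}

We denote by $\F_L$ and $\V_L$ the contributions of $(L,\infty)$ to $\F(h)$ and $\V(h)$.

\begin{lemma}\label{tail}
Let $g$ be nondecreasing, and let $\F(h)$ and $\V(h)$ be finite. For a.e.\ $L>0$,
\begin{equation}\label{cut}
A(L)h(L)\le\F_L,\qquad \F(h\chi_{(0,L)})=\F(h)-\F_L+A(L)h(L)\le\F(h).
\end{equation}
If $n>1$ and $\F_L\le A(L)/2$, then
\begin{equation}\label{tight}
\V_L\le c_0^{-1}e^{-g(L)/n}\,\F_L^{1+1/n}.
\end{equation}
\end{lemma}

\begin{proof}
The function $A$ increases to $+\infty$ and $\V(h)<\infty$, so $\liminf_{r\to\infty}h=0$. Thus $h(L)\le|Dh|((L,\infty))\le\F_L/A(L)$ for a.e.\ $L$, which gives \eqref{cut}.

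If $\F_L\le A(L)/2$, then for a.e.\ $r>L$ we get $h(r)\le\F_L/A(r)\le1/2$. Hence $sh^{1/n}\le(e^{-g(L)}\F_L)^{1/n}$. Now integrate $Ah\le c_0^{-1}\,sh^{1/n}\cdot AI(h)/s$ over $(L,\infty)$.
\end{proof}

\subsection{The problem in two dimensions}

\begin{proposition}\label{rigid}
Let $s$ and $g$ be as in Theorem \ref{warped}, with $n>1$ and $g'(R)>0$. If $h$ minimizes $\F$ among the profiles with $\V(h)=V(R)$, then $h=\chi_{(0,R)}$ a.e.
\end{proposition}

\begin{proof}
We regard $h$ as a planar isoperimetric set (\textsl{Step 1}), which is bounded (\textsl{Step 2}). We suppose that some boundary curve reaching beyond $r=R$ is not a centered arc, and describe its ends (\textsl{Step 3}). Along this curve we derive a differential identity (\textsl{Step 4}), which leads to a contradiction (\textsl{Steps 5} and \textsl{6}). The conclusion is drawn in \textsl{Step 7}.

\medskip
\noindent\textsl{Step 1: The planar set.}
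Give $\Pi=(0,\infty)\times(0,\pi)$ the metric $dr^2+s^2d\theta^2$ and the density $\Psi=Az/s$. This is the space \eqref{X} for the cone $\R^2_+$ and the weight $\mathrm{const}\cdot x_2^{n-1}$, so Lemma \ref{red} applies in $\Pi$. Let
\[
E=\Big\{(r,\theta)\in\Pi:\ \int_0^\theta z\,dt<h(r)\Big\}.
\]
In the coordinates $r$ and $v=\int_0^\theta z\,dt$, the set $E$ is the subgraph of $h$. The weighted elements of area and length are $A\,dr\,dv$ and $A(dv^2+I(v)^2dr^2/s^2)^{1/2}$. By the formula for the perimeter of the subgraph of a $BV$ function, $E$ has weighted area $\V(h)$ and weighted perimeter $\F(h)$. Lemma \ref{red} then shows that $E$ is isoperimetric in $\Pi$.

The metric and the density are of class $C^2$ and nondegenerate in $\Pi$. By interior regularity \cite[Corollary 3.7 and Remark 3.10]{Mo1}, after a change of $E$ on a null set, $\partial E\cap\Pi$ is a properly embedded $C^1$ curve. The first variation shows that it is of class $C^2$ and that $\kappa+\partial_\nu\log\Psi$ equals a constant $H$. Here $\kappa$ is the geodesic curvature and $\nu$ the outer unit normal. The curve is not empty, because $E$ has positive finite area and $\Pi$ has infinite area.

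\medskip
\noindent\textsl{Step 2: The set $E$ is bounded.}
Cut off $E\cap\{r>L\}$, and restore the lost area by a deformation near a fixed point of $\partial E\cap\Pi$. For large $L$ the deformation costs at most $\Lambda\V_L$ in perimeter, with $\Lambda$ independent of $L$. Minimality and \eqref{cut} give $\F_L\le A(L)h(L)+\Lambda\V_L$ for a.e.\ large $L$. By \eqref{tight},
\[
\V_L^{\,n/(n+1)}\le C\Big(-\frac{d\V_L}{dL}+\Lambda\V_L\Big).
\]
As $\V_L\to0$, the last term can be absorbed on the left. So $\V_L^{1/(n+1)}$ has derivative at most $-1/C'$ as long as it is positive, and $\V_L=0$ for large $L$.

\medskip
\noindent\textsl{Step 3: The boundary curves.}
Let $\Gamma$ be a component of $\partial E\cap\Pi$. Write $\nu=(\cos\alpha,\sin\alpha)$ in the orthonormal frame $(\partial_r,s^{-1}\partial_\theta)$. Since $\chi_E$ is nonincreasing in $\theta$, we may take $\alpha\in[0,\pi]$. We parametrize $\Gamma$ by arclength $t$, with tangent $(-\sin\alpha,\cos\alpha)$, and denote $d/dt$ by a dot. Then $\kappa=\dot\alpha+(s'/s)\cos\alpha$, and therefore
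\begin{equation}\label{ode}
\dot r=-\sin\alpha,\qquad\dot\theta=\frac{\cos\alpha}s,\qquad
\dot\alpha=H-a\cos\alpha-(n-1)q,
\end{equation}
where
\[
q=\frac{\cot\theta\,\sin\alpha}{s}.
\]
If $\alpha\in\{0,\pi\}$ at some point, then $\dot\alpha=0$ there, and so $H=a\cos\alpha$ at that point. By uniqueness for \eqref{ode}, $\Gamma$ is then a centered arc $\{r=\mathrm{const}\}$.

We claim that \emph{every component which meets $\{r>R\}$ is a centered arc.} Suppose that $\Gamma$ is a counterexample. Then $0<\alpha<\pi$, and $\Gamma$ is a graph $\theta=\vartheta(r)$ over an interval $(r_0,r_1)$ with $R<r_1<\infty$. By \eqref{S+T} the function $s^ng'$ is nondecreasing, so
\begin{equation}\label{pos}
g'(r_1)>0 .
\end{equation}
On $(r_0,r_1)$ we have $h=\int_0^\vartheta z\,dt$ a.e. Since $h\in BV_{\rm loc}$, the function $\vartheta$ has a limit at $r_1$, and also at $r_0$ if $r_0>0$. These limits belong to $\{0,\pi\}$, because $\Gamma$ is closed in $\Pi$. If $r_0=0$, then $s\to0$ at that end. Denoting the parameter interval by $(t_-,t_+)$, we obtain in all cases
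\begin{equation}\label{ends}
y:=s\sin\theta\longrightarrow0\qquad\text{as }t\to t_\pm .
\end{equation}

In Steps 4--6 we use only \eqref{ode}, \eqref{pos}, \eqref{ends} and $0<\alpha<\pi$. These are invariant under $(\theta,\alpha,H)\mapsto(\pi-\theta,\pi-\alpha,-H)$. So we may assume that $(r,\theta)\to(r_1,0)$ as $t\to t_-$.

Near $t_-$, at any zero of $\cos\alpha$ we have $\dot\alpha=H-(n-1)s^{-1}\cot\theta<0$. Hence $\cos\alpha$ has constant sign near $t_-$, and the sign is positive because $\theta\to0$. Thus $r$ and $\theta$ are both monotone near $t_-$, so $t_-$ is finite. We take $t_-=0$. Next, \eqref{ode} gives
\[
\frac d{dt}\big(\sin^{n-1}\theta\,\sin\alpha\big)=\sin^{n-1}\theta\,\cos\alpha\,(H-a\cos\alpha).
\]
The function being differentiated is positive and tends to $0$ as $t\to0$. Its derivative is therefore positive at points arbitrarily close to $0$. Since $a\ge0$, it follows that
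\begin{equation}\label{H}
H>0 .
\end{equation}

\medskip
\noindent\textsl{Step 4: A monotonicity formula.}
Let
\[
J=\dot\alpha-q=H-a\cos\alpha-nq .
\]
For integer $n$, this is the difference of the two principal curvatures of the hypersurface of revolution generated by $\Gamma$. From \eqref{ode} and $\dot\alpha=J+q$ we compute
\begin{align*}
\dot y/y&=q\cot\alpha-\frac{s'}s\sin\alpha,\\
\dot q&=-\frac{\sin\alpha\cos\alpha}{s^2}+Jq\cot\alpha+\frac{s'}s\,q\sin\alpha,\\
\dot J&=a'\sin\alpha\cos\alpha+a\,\dot\alpha\sin\alpha-n\dot q .
\end{align*}
In view of \eqref{ST}, these combine to
\[
y^{-n}\frac d{dt}(y^nJ)=S\sin\alpha\cos\alpha+g'\dot\alpha\sin\alpha .
\]
For any $C^1$ function $\psi=\psi(\alpha)$, \eqref{S+T} gives
\[
y^{-n}\frac d{dt}(y^ng'\psi)=g'\psi'\dot\alpha+ng'q\,\psi\cot\alpha-(S+T)\,\psi\sin\alpha .
\]
Hence the quantity $U=y^n(J-g'\psi)$ satisfies
\begin{equation}\label{key}
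y^{-n}\dot U=g'\big[(\sin\alpha-\psi')\,\dot\alpha-nq\,\psi\cot\alpha\big]+T\psi\sin\alpha+S(\psi+\cos\alpha)\sin\alpha .
\end{equation}
The functions $s$, $sa$ and $sg'$ are bounded on $(0,r_1]$, and $y\le s$, $y|q|\le1$. Therefore
\begin{equation}\label{small}
|U|\le Cy^{n-1}\quad\text{on any part of $\Gamma$ where $\psi(\alpha)$ is bounded.}
\end{equation}
We shall use one choice of $\psi$ for $\alpha\le\pi/2$ and another for $\alpha\ge\pi/2$.

\medskip
\noindent\textsl{Step 5: The angle $\alpha$ reaches $\pi/2$.}
Let $(0,t_1)$ be the maximal interval on which $\alpha<\pi/2$. Let $U_1$ be the function $U$ corresponding to
\[
\psi_1(\alpha)=\frac1{\sin^n\alpha}\int_0^\alpha\sin^{n+1}u\,du .
\]
On $(0,\pi/2]$ we have $0<\psi_1\le\alpha\sin\alpha$ and $\sin\alpha-\psi_1'=n\psi_1\cot\alpha$. The square bracket in \eqref{key} thus equals $n\psi_1J\cot\alpha$. Substituting $J=y^{-n}U_1+g'\psi_1$, we find
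\[
\dot U_1=\beta\,U_1+y^n\big[\beta g'\psi_1+T\psi_1\sin\alpha+S(\psi_1+\cos\alpha)\sin\alpha\big],
\qquad\beta=ng'\psi_1\cot\alpha .
\]
On $(0,t_1)$, the coefficient $\beta$ and all three terms in the last bracket are nonnegative, by \eqref{hyp}. Near $t=0$ the coefficient $\beta$ is bounded, and $\beta g'\psi_1>0$ by \eqref{pos}. Moreover $U_1\to0$ as $t\to0$, by \eqref{ends} and \eqref{small}. Solving the linear equation, we see that $U_1$ is positive and nondecreasing on $(0,t_1)$.

If $t_1=t_+$, this contradicts \eqref{ends} and \eqref{small}. Hence
\begin{equation}\label{turn}
t_1<t_+,\qquad\alpha(t_1)=\pi/2,\qquad J(t_1)\ge y(t_1)^{-n}U_1(t_1)>0 .
\end{equation}

\medskip
\noindent\textsl{Step 6: The curve cannot end.}
Now choose $\psi=-\cos\alpha$. The corresponding function is $U_2=y^nZ$, where
\begin{equation}\label{Z}
Z=J+g'\cos\alpha=H-n\Big(\frac{s'}s\cos\alpha+q\Big),
\end{equation}
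and \eqref{key} becomes
\begin{equation}\label{key2}
y^{-n}\dot U_2=\frac{ng'}s\cot\theta\,\cos^2\alpha-T\sin\alpha\cos\alpha .
\end{equation}
From \eqref{ode} and \eqref{Z} we also obtain
\begin{equation}\label{curv}
\kappa=\dot\alpha+\frac{s'}s\cos\alpha=\frac Hn+\frac{n-1}nZ-g'\cos\alpha .
\end{equation}
By \eqref{turn}, \eqref{H} and \eqref{curv}, both $Z(t_1)$ and $\dot\alpha(t_1)$ are positive. So there is a maximal nonempty interval $(t_1,t_2)$ on which $\alpha>\pi/2$ and $Z>0$. On it $\theta$ decreases, and $\kappa>0$ by \eqref{curv}. Hence
\[
\frac d{dt}(s\cos\alpha)=-\kappa s\sin\alpha<0,
\]
and there is $\delta>0$ such that
\begin{equation}\label{delta}
s\cos\alpha\le-\delta\qquad\text{near }t_2 .
\end{equation}

If $\theta\ge\pi/2$ on all of $(t_1,t_2)$, then $q\le0$, and \eqref{Z} gives $Z\ge H$. Also $y\ge\delta\sin\theta(t_1)$ near $t_2$, by \eqref{delta}. Otherwise $\theta<\pi/2$ near $t_2$, and there the positive function $U_2$ is nondecreasing, by \eqref{key2}. In both cases
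\begin{equation}\label{last}
\liminf_{t\to t_2}U_2>0 .
\end{equation}
If $t_2<t_+$, then \eqref{delta} and \eqref{last} give $\alpha(t_2)>\pi/2$ and $Z(t_2)>0$, against the maximality of $t_2$. If $t_2=t_+$, then \eqref{last} contradicts \eqref{ends} and \eqref{small}. The claim of Step 3 is proved.

\medskip
\noindent\textsl{Step 7: Conclusion.}
By the claim, $h\in\{0,1\}$ a.e.\ on $(R,\infty)$. If $h=1$ on a subset of $(R,\infty)$ of positive measure, then \eqref{cut} gives $\F(h)\ge A(L)>A(R)=\F(\chi_{(0,R)})$ for some $L>R$. This contradicts minimality. So $h=0$ a.e.\ on $(R,\infty)$, and $\V(h)=V(R)$ forces $h=\chi_{(0,R)}$.
\end{proof}

\begin{theorem}\label{oned}
Let $s$ and $g$ be as in Theorem \ref{warped}. Every profile with $\V(h)=V(R)$ satisfies $\F(h)\ge A(R)$. If $n>1$ and $g'(R)>0$, then equality holds only for $h=\chi_{(0,R)}$.
\end{theorem}

\begin{proof}
Suppose first that $n>1$, $g'>0$ and $g(r)\to\infty$ as $r\to\infty$. A minimizing sequence for $\F$ under the constraint $\V=V(R)$ is bounded in $BV_{\rm loc}$, so a subsequence converges a.e. By \eqref{tight}, its tails $\V_L$ tend to $0$ uniformly as $L\to\infty$. The limit therefore satisfies the constraint, and it is a minimizer by lower semicontinuity. Proposition \ref{rigid} gives the inequality.

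In general we may assume $\F(h)<\infty$. By \eqref{cut} and the continuity of $A\circ V^{-1}$, it suffices to consider profiles which vanish on some interval $(L,\infty)$.

If $n>1$, replace $g$ by $g+\varepsilon r$. This function satisfies the hypotheses of Theorem \ref{warped} and falls under the first case. As $e^{\varepsilon r}\to1$ uniformly on $(0,L]$, the inequality follows when $\varepsilon\to0$.

If $n=1$, take $m>1$ and replace $(n,g)$ by $(m,mg)$. This preserves \eqref{hyp} and turns $A$ into $A^m$. As $m\to1$, we have $A^m\to A$ uniformly and $A^m\le(1+o(1))A$ on $(0,L]$. The new function $I$ is at most $1+o(1)$ times the old one, since the maximum of $z$ tends to $1/\pi$. So the inequality passes to the limit.

Finally, a profile giving equality is a minimizer, and Proposition \ref{rigid} applies to it.
\end{proof}

\subsection{The $N$-dimensional case. Proofs of Theorems \ref{main} and \ref{warped}}

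\begin{proof}[Proof of Theorem \ref{warped}]
Lemma \ref{red} and Theorem \ref{oned} give
\[
P_\mu(M)\ge\F(h_M)\ge A(R)=P_\mu(M^\bigstar).
\]
If equality holds, $n>1$ and $g'(R)>0$, then $h_M=\chi_{(0,R)}$ a.e., which means $M=M^\bigstar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $s(r)=r$ and $K=0$. If $g\in C^2((0,\infty))$ is convex and nondecreasing, then \eqref{hyp} holds and $g'$ is bounded near $0$. Moreover $g(R)>g(0)$ implies $g'(R)>0$. So both assertions follow from Theorem \ref{warped}.

A general convex nondecreasing $g$ is continuous on $[0,\infty)$. Extending it by $g(0)$ to the left and mollifying, we obtain smooth convex nondecreasing functions $g_j\to g$, locally uniformly on $[0,\infty)$. Apply Theorem \ref{oned} with $g_j$ to a profile with bounded support, and let $j\to\infty$. This gives $\F(h)\ge A(V^{-1}(\V(h)))$ for such profiles, and then for all profiles of finite volume by \eqref{cut}. Lemma \ref{red} yields \eqref{iso}.
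\end{proof}

\section{Application to other weights and metrics}

\subsection{Different weights on volume and perimeter}

\begin{corollary}\label{powers}
Let $w$ satisfy \eqref{w}, and let $G\in C^2([0,\infty))$ be convex and nondecreasing. Let $p>-n$, and let $l$ be such that $\tau=l-p+1$ satisfies
\begin{equation}\label{range}
0<\tau\le\min\Big\{\frac{p+n}n,\ \frac n{p+n}\Big\}.
\end{equation}
Then the sets $B_R\cap\Omega$ minimize
\[
\int_{\partial^*M\cap\Omega}w\,|x|^pe^{G(|x|^\tau)}\,d\mathcal H_{N-1}
\quad\text{for prescribed}\quad
\int_Mw\,|x|^le^{G(|x|^\tau)}\,dx .
\]
\end{corollary}

\begin{proof}
Put $r=|x|^\tau$ and $m=(p+n)/\tau$. Up to a constant factor in the volume, the two integrals become the perimeter and the volume in \eqref{X}, with $s=\tau r$ and $A=r^me^{G(r)}$. Condition \eqref{range} says that $m\ge n$ and $\tau\le c:=\sqrt{n/m}$.

Replacing $s$ by $cr$ while keeping $A$ does not increase $\F$ and leaves $\V$ unchanged. For the new pair,
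\[
g=(m-n)\log r+G+\mathrm{const},\qquad K=-\frac{m-n}{nr^2}.
\]
Thus $g'\ge0$, the function $sg'$ is bounded near $0$, and
\[
S=G''\ge0,\qquad T=\frac{(n-1)(m-n)}{r^2}+\frac{nG'}r\ge0 .
\]
The assertion follows from Lemma \ref{red} and Theorem \ref{oned}.
\end{proof}

For $G=0$ and $\Omega=\R^N$, the sharp range was conjectured in \cite{DHHT} and \cite{ABCMP1}. It was established in \cite{McG} for $N=2$ and in \cite{FLZ} in all dimensions; see also the preprint \cite{DG}. For $G=0$ and $w=x_N^k$, a smaller range was obtained in \cite{ABCMP2}, where both upper bounds in \eqref{range} are shown to be necessary.

\subsection{Cones in which stability is sufficient}
When $K\ge0$, the third condition in \eqref{hyp} can be dropped. Theorems \ref{warped} and \ref{nec} then give the following.

\begin{corollary}
Let $X$ be as in \eqref{X}, with $s'$ and $sg'$ bounded near $0$, and let $K\ge0$ and $g'\ge0$. If $g''\ge nK$, then all the sets $\{r<R\}$ are isoperimetric. The converse holds if $\Omega$ is invariant along a line.
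\end{corollary}

For $s=\sinh r$ we have $K=0$. This extends the hyperbolic log-convex theorem of \cite{LX} and \cite{Si} to convex cones with the weight $(\sinh r)^kw(\Theta)$. For $s=r+r^3$ we have $K=3r^2/(1+r^2)^2$, whose maximum is $3/4$. Hence, for $g=\lambda r^2$ with $\lambda\ge0$ and $\Omega$ invariant along a line, all centered balls are isoperimetric exactly when $\lambda\ge3n/8$.

\begin{thebibliography}{99}

\bibitem{ABCMP1} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro, Some isoperimetric inequalities on $\R^N$ with respect to weights $|x|^\alpha$, J. Math. Anal. Appl. 451 (2017), 280--318.

\bibitem{ABCMP2} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro, The isoperimetric problem for a class of non-radial weights and applications, J. Differential Equations 267 (2019); arXiv:1805.02518.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of bounded variation and free discontinuity problems, Oxford University Press, 2000.

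\bibitem{BX} J. Bai, C. Xia, An Alexandrov-type theorem in warped product manifolds with radial density, arXiv:2608.08548.

\bibitem{BH} S.G. Bobkov, C. Houdr\'e, Some connections between isoperimetric and Sobolev-type inequalities, Mem. Amer. Math. Soc. 129 (1997), no. 616.

\bibitem{BCM} F. Brock, F. Chiacchio, A. Mercaldo, Weighted isoperimetric inequalities in cones and applications, Nonlinear Anal. 75 (2012); arXiv:1107.5406.

\bibitem{BCM2} F. Brock, F. Chiacchio, A. Mercaldo, A weighted isoperimetric inequality in an orthant, Potential Anal. 41 (2014), 171--186.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, Sharp isoperimetric inequalities via the ABP method, J. Eur. Math. Soc. 18 (2016), 2971--2998.

\bibitem{CM} F. Cavalletti, A. Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds, Invent. Math. 208 (2017), 803--849.

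\bibitem{Ch} G.R. Chambers, Proof of the log-convex density conjecture, J. Eur. Math. Soc. 21 (2019), 2301--2332.

\bibitem{CGPRS} E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton, J. Serra, Sharp quantitative stability for isoperimetric inequalities with homogeneous weights, Trans. Amer. Math. Soc. 375 (2022), 1509--1550.

\bibitem{DHHT} A. D\'iaz, N. Harman, S. Howe, D. Thompson, Isoperimetric problems in sectors with density, Adv. Geom. 12 (2012), 589--619.

\bibitem{DG} L. Di Giosia, J. Habib, L. Kenigsberg, D. Pittman, W. Zhu, Balls isoperimetric in $\R^n$ with volume and perimeter densities $r^m$ and $r^k$, preprint (2016).

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality, arXiv:2611.38792.

\bibitem{Howe} S. Howe, The log-convex density conjecture and vertical surface area in warped products, Adv. Geom. 15 (2015), 455--468.

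\bibitem{LX} H. Li, B. Xu, A class of weighted isoperimetric inequalities in hyperbolic spaces, Proc. Amer. Math. Soc. 151 (2023).

\bibitem{LP} P.-L. Lions, F. Pacella, Isoperimetric inequalities for convex cones, Proc. Amer. Math. Soc. 109 (1990), 477--485.

\bibitem{MS} C. Maderna, S. Salsa, Sharp estimates of solutions to a certain type of singular elliptic boundary value problems in two dimensions, Applicable Anal. 12 (1981), 307--321.

\bibitem{McG} I. McGillivray, Some isoperimetric inequalities in the plane with radial power weights, arXiv:2104.01961.

\bibitem{Mi} E. Milman, Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition, J. Eur. Math. Soc. 17 (2015), 1041--1078.

\bibitem{Mo1} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem{Mo2} F. Morgan, Isoperimetric symmetry breaking: a counterexample to a generalized form of the log-convex density conjecture, Anal. Geom. Metr. Spaces 4 (2016).

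\bibitem{MHH} F. Morgan, S. Howe, N. Harman, Steiner and Schwarz symmetrization in warped products and fiber bundles with density, Rev. Mat. Iberoam. 27 (2011), 909--918.

\bibitem{RCBM} C. Rosales, A. Ca\~nete, V. Bayle, F. Morgan, On the isoperimetric problem in Euclidean space with density, Calc. Var. Partial Differential Equations 31 (2008), 27--46.

\bibitem{Si} L. Silini, Approaching the isoperimetric problem in $H^m_{\mathbb C}$ via the hyperbolic log-convex density conjecture, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{St} K.-T. Sturm, On the geometry of metric measure spaces II, Acta Math. 196 (2006), 133--177.

\end{thebibliography}
\end{document}
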